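# Almost Optimal Reachability Oracles for Transmission Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ *sites* in the plane, each the center of a disk of arbitrary positive radius. Their *transmission graph* has a directed edge from $u$ to $v$ whenever $v$ lies in the disk of $u$. We ask for a compact data structure that decides whether one given site can reach another. The best known oracles for this problem need roughly $n^{3/2}$ space.

We show that for every fixed $\varepsilon>0$, space $O(n^{1+\varepsilon})$ suffices for polylogarithmic worst-case query time. We can also achieve $n^{1+o(1)}$ space and $n^{o(1)}$ query time simultaneously, which is optimal up to subpolynomial factors. No bound depends on the radii.

First, we reduce reachability queries to queries in a *proxy graph* of size $O(n\log^5 n)$ that becomes planar when a matching is contracted. Second, we view the proxy graph as a periodic timetable on a planar network, and we develop an earliest-arrival data structure for such timetables.

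## 1 Introduction

Let $G$ be a directed graph with $n$ vertices. A *reachability oracle* for $G$ is a data structure that decides, for any two vertices $s$ and $t$, whether $G$ has a path from $s$ to $t$. A table of all answers gives constant query time with $O(n^2)$ bits, and bipartite graphs show that this space is necessary in general. Planar graphs behave much better. For them, Thorup [17] obtained constant query time with $O(n\log n)$ space, and Holm, Rotenberg, and Thorup [10] reduced the space to $O(n)$.

We study this problem for *transmission graphs*, a standard model for wireless networks whose stations have different power. The vertices are point sites in the plane, every site $u$ has a radius $r_u>0$, and there is an edge from $u$ to $v$ if $\|uv\|\le r_u$. Such a graph can have quadratically many edges, and it need not have small separators.

Kaplan, Mulzer, Roditty, and Seiferth [11] gave the first oracles. Their bounds depend on the ratio $\Psi$ between the largest and the smallest radius. For $\Psi<\sqrt3$, they show that the edge crossings of a sparse subgraph can be turned into vertices, so that the planar results apply. For larger $\Psi$, this planarization is no longer available, and their oracles have polynomial query time. An and Oh [1] removed the dependence on $\Psi$, with $O(n^{5/3})$ space and $O(n^{2/3})$ query time. Using separators that consist of few cliques, de Berg [3] improved these bounds to $O(n^{3/2})$ and $O(\sqrt n)$. A very recent preprint [18] achieves constant query time with $O(n^{3/2+\varepsilon})$ space. To our knowledge, it has remained open whether fast queries are possible with almost linear space, as in planar graphs.

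Our starting point is the work of Baumann et al. [2] on dynamic connectivity in undirected disk graphs. They replace a dense geometric graph by a sparse *proxy graph*, which is then handed to a graph data structure. To build it, they group disks into cliques by quadtree cells and cones. To avoid a dependence on $\Psi$, they cut the heavy paths of the quadtree into canonical paths. We carry this approach over to directed reachability. Here, sparsity alone does not give us an oracle, so our proxy graph must also be close to planar.

**Our results.** For every integer $m$ with $1\le m\le\log n$, we obtain an oracle with $O(n^{1+1/m}\operatorname{polylog} n)$ space and $(\log n)^{O(m)}$ query time (Theorem 6.2). It extends to targets that are arbitrary points in the plane (Corollary 6.3). Table 1 compares the bounds. Our query time is not constant, and we show only that the expected preprocessing time is polynomial.

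| | radii | space | query time |
|---|---|---|---|
| Kaplan et al. [11] | $\Psi<\sqrt3$ | $O(n)$ | $O(1)$ |
| Kaplan et al. [11] | ratio $\Psi$ | $O(\Psi^3n^{3/2})$ | $O(\Psi^3\sqrt n)$ |
| An and Oh [1] | arbitrary | $O(n^{5/3})$ | $O(n^{2/3})$ |
| de Berg [3] | arbitrary | $O(n^{3/2})$ | $O(\sqrt n)$ |
| Preprint [18] | arbitrary | $O(n^{3/2+\varepsilon})$ | $O(1)$ |
| Theorem 6.2 | arbitrary | $O(n^{1+\varepsilon})$ | $(\log n)^{O(1/\varepsilon)}$ |
| Theorem 6.2 | arbitrary | $n^{1+o(1)}$ | $n^{o(1)}$ |

*Table 1: Reachability oracles for transmission graphs, for fixed $0<\varepsilon\le1$.*

In Section 3, we delete edges until few long edges enter a typical quadtree cell. This destroys some paths. To compensate, every target $t$ gets an *access set*, such that $s\neq t$ reaches $t$ in the original graph exactly if it reaches the access set in the remaining graph.

In Section 4, we route the remaining edges through the three-dimensional space of disks and project them to the plane in a random direction. There are few crossings, and the two disks at a crossing are nested. Thus, a path may safely change from the larger disk to the smaller one. This gives the proxy graph.

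Since these crossings work in only one direction, the planar oracles do not apply. However, such a crossing behaves like a station at which one train calls before another. In Section 5, we therefore construct a data structure for planar timetables. It follows the use of Voronoi diagrams in planar distance oracles [5, 7, 8], and its recursion is modeled on that of Charalampopoulos et al. [6]. For point location, we adapt the hierarchy of Kirkpatrick [12], which lets the Voronoi centers lie anywhere in the graph. Section 6 combines the parts.

## 2 Preliminaries

### 2.1 Problem setting

Let $S$ be a set of $n\ge2$ distinct sites, and let $G$ be its transmission graph. We write $D(x,\rho)$ for the closed disk with center $x$ and radius $\rho$, and we set $D_u=D(u,r_u)$. The *length* of an edge $uv$ is $\|uv\|$. We write $u\rightsquigarrow v$ if $G$ has a (possibly empty) path from $u$ to $v$. A set of sites is a *clique* if any two of them are joined in both directions. It is a *chain* if, of any two of them, one reaches the other.

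We partition the plane into $13$ *cones* with apex at the origin and opening angle $2\pi/13<1/2$.

**Lemma 2.1.** *If two vectors $a,b$ lie in the same cone and $\|b\|\le\|a\|$, then $\|a-b\|\le\|a\|-\|b\|/2$.*

*Proof.* Move from $a$ toward the origin by $\|a\|-\|b\|$. Then follow a circular arc of length at most $\|b\|/2$ to $b$. ∎

### 2.2 The shifted grid and the quadtree

We scale and translate the input so that $S\subset[0,1/4]^2$ and $S$ has diameter at most $1/4$. We cap all radii at $1/4$, which does not change $G$. Then we translate $S$ by a uniformly random vector from $[0,1/\sqrt8)^2$.

The *root cell* is $[0,1/\sqrt2)^2$, and it contains $S$. The other *cells* arise by repeated subdivision into four half-open quadrants. We write $|\sigma|$ for the diameter of a cell $\sigma$, which is a power of two. On every level below the root, the position of a fixed site within its cell is uniformly distributed. The *home* of a site $p$ is the cell $\gamma_p\ni p$ with $|\gamma_p|\le r_p<2|\gamma_p|$. Sites with the same home form a clique.

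A cell $\sigma$ is *active* if there are sites $p\in\sigma$ and $q$ with
$$32|\sigma|\le\|pq\|\le64n|\sigma|.$$
It is *branching* if at least two of its quadrants contain sites. Fix a power of two $\delta$ such that all radii are at least $\delta$ and all distances between sites exceed $64n\delta$. The *leaves* are the cells of diameter $\delta$ that contain a site.

The quadtree $\mathcal Q$ consists of the root, the leaves, and all active or branching cells. The parent of a node is the smallest node that properly contains it. Since all branching cells are present, each node has at most four children.

**Lemma 2.2.** *The quadtree $\mathcal Q$ has $O(n\log n)$ nodes.*

*Proof.* There are $n$ leaves and fewer than $n$ branching cells. To count the active cells, list the sites in farthest-first order. Let $f_p$ be the distance from $p$ to the set of earlier sites, with $f_p=\infty$ for the first site. For every $d>0$, the sites with $f_p>d$ have pairwise distances larger than $d$, and each site is within distance $d$ of one of them.

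Fix a level, with cell diameter $d$. Call $p$ *new* if $d<f_p\le132nd$, and *old* if $f_p>132nd$. Let $\sigma$ be an active cell of this level, with witnesses $p$ and $q$. Choose new or old sites $p'$ and $q'$ within distance $d$ of $p$ and $q$. Then $p'\ne q'$ and $\|p'q'\|\le66nd$. Hence, either $p'$ is new, or $q'$ is new and $p'$ is the only old site within distance $66nd$ of $q'$.

Only $O(1)$ cells of the level are within distance $d$ of $p'$. Thus, the number of active cells on the level is at most a constant times the number of new sites. Each site is new on $O(\log n)$ levels. ∎

### 2.3 Computational model and randomness

For the preprocessing, we use a real RAM with the usual constant-time grid operations: floors, integer logarithms, and the smallest cell containing two given points [9]. We make two random choices, the shift above and a projection in Section 4. Each is repeated until the relevant size bound holds, which takes $O(1)$ expected trials by Markov's inequality.

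The finished oracle consists of $O(\log n)$-bit words, and we measure space in words. Its queries are deterministic and always correct.

## 3 A sparse subgraph

We first describe how an edge can cross the boundary of a cell. We then define canonical paths in $\mathcal Q$, and we use them to decide which edges to keep.

### 3.1 Gates and hubs

Let $\sigma\in\mathcal Q$. The *central gate* of $\sigma$ is the set of sites $p\in\sigma$ with $r_p\ge|\sigma|$. Furthermore, consider a cell $\gamma$ with $|\gamma|<|\sigma|$ that is the home of some site and has distance at most $2|\gamma|$ from the boundary $\partial\sigma$. The sites with home $\gamma$ form a *boundary gate* of $\sigma$.

Every gate of $\sigma$ is a clique whose edges have length at most $|\sigma|$. The *width* $w(\sigma)$ is the number of gates of $\sigma$, where the central gate counts even if it is empty. A *hub* of $\sigma$ is a site $u\notin\sigma$ with $r_u\ge|\sigma|$ that has an edge into $\sigma$. The last part of the next lemma is a variant of the cone arguments in [1, 2].

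**Lemma 3.1.** *Let $\sigma\in\mathcal Q$.*

1. *The tail of an edge that leaves $\sigma$ lies in a gate of $\sigma$.*
2. *If an edge enters $\sigma$ and its tail is not a hub, then the tail lies in a gate of $\sigma$, and the edge is shorter than $|\sigma|$.*
3. *The hubs of $\sigma$ can be partitioned into $26$ chains.*

*Proof.* Suppose that an edge $uv$ has exactly one endpoint in $\sigma$ and that $r_u<|\sigma|$. The edge is shorter than $|\sigma|$, and it meets $\partial\sigma$ within distance $r_u<2|\gamma_u|$ of $u$. Thus, $u$ lies in a boundary gate. If $r_u\ge|\sigma|$, then $u$ lies in the central gate or is a hub. This proves the first two claims.

For the third, put the origin at the center of $\sigma$. Classify the hubs $u$ by their cone and by whether $\|u\|\le|\sigma|$. Let $u,u'$ be in the same class, with $\|u'\|\le\|u\|$. By Lemma 2.1, $\|uu'\|\le\|u\|-\|u'\|/2$. If $\|u\|\le|\sigma|$, this is at most $r_u$. Otherwise, $\|u'\|>|\sigma|$ and $\|u\|\le r_u+|\sigma|/2$, so again $\|uu'\|\le r_u$. ∎

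**Lemma 3.2.** *The expected value of $\sum_{\sigma\in\mathcal Q}w(\sigma)^2$ is $O(n\log^2n)$.*

*Proof.* For $j\ge1$, let $w_j(\sigma)$ count the boundary gates whose cell has diameter $2^{-j}|\sigma|$. Then $w_j(\sigma)=O(2^j)$ and $\sum_jw_j(\sigma)\le n$.

The home of a site $p$ contributes to $w_j(\sigma)$ for $O(1)$ cells $\sigma$. It does so only if $p$ is within distance $3|\gamma_p|$ of the boundary of a cell of diameter $2^j|\gamma_p|$. This has probability $O(2^{-j})$. Hence,
$$\mathbf E\Big[\sum_\sigma w_j(\sigma)\Big]=O(n2^{-j})\qquad\text{and}\qquad\mathbf E\Big[\sum_\sigma w_j(\sigma)^2\Big]=O(n).$$

Let $L=\lceil\log n\rceil$. By the Cauchy–Schwarz inequality,
$$w(\sigma)^2\le(L+2)\Big(1+\sum_{j\le L}w_j(\sigma)^2+n\sum_{j>L}w_j(\sigma)\Big).$$
Summing over $\mathcal Q$ and using Lemma 2.2 gives the claim. ∎

From now on, we fix a shift for which $\sum_\sigma w(\sigma)^2=O(n\log^2n)$.

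### 3.2 Canonical paths

We assign to every non-root node $\sigma$ a proper ancestor $\operatorname{top}(\sigma)$. The *canonical path* $K_\sigma$ consists of the nodes from the parent of $\sigma$ up to $\operatorname{top}(\sigma)$, both included. As in [2], we start from a heavy path decomposition [16]. It partitions $\mathcal Q$ into downward paths such that each root-to-leaf path meets $O(\log n)$ of them. We split these paths at nodes of small width.

Let $\sigma_0,\dots,\sigma_\ell$ be a heavy path, listed downward. Unless $\sigma_0$ is the root, $\operatorname{top}(\sigma_0)$ is its parent. The other nodes are handled by the call $\mathrm{Split}(0,\ell)$. A call $\mathrm{Split}(a,b)$ does nothing if $a=b$. Otherwise, let $k=b-a$. Among the indices $c$ with
$$a+1+\lfloor k/3\rfloor\le c\le b-\lfloor k/3\rfloor,$$
we choose one that minimizes $w(\sigma_c)$. We set $\operatorname{top}(\sigma_c)=\sigma_a$ and call $\mathrm{Split}(a,c-1)$ and $\mathrm{Split}(c,b)$.

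**Lemma 3.3.** *The following properties hold.*

1. *From any node, $O(\log^2n)$ applications of $\operatorname{top}$ lead to the root.*
2. *Each node lies on $K_\sigma$ for $O(\log n)$ nodes $\sigma$.*
3. $\sum_\sigma|K_\sigma|\,w(\sigma)^2=O(n\log^3n)$.

*Proof.* Both subcalls have size at most $2k/3$, so the recursion depth is $O(\log n)$. The node $\sigma_a$ either starts the heavy path or was chosen at a smaller depth than $\sigma_c$. Thus, we leave each heavy path after $O(\log n)$ steps, which gives the first claim.

We have $K_{\sigma_c}\subseteq\{\sigma_a,\dots,\sigma_{b-1}\}$, and these sets are disjoint for the calls of one depth. In addition, a node lies on the canonical paths of at most three children that start a heavy path. This gives the second claim.

Finally, $c$ is chosen from at least $k/3$ indices, so
$$|K_{\sigma_c}|\,w(\sigma_c)^2\le3\sum_{i=a+1}^bw(\sigma_i)^2.$$
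Each recursion depth therefore contributes $O(n\log^2n)$ over all heavy paths. So do the first nodes of the heavy paths. ∎

### 3.3 Deleting edges

A pair $(y,g)$ of sites is *protected* if $g$ lies in a gate of a non-root node $\sigma$, and $G$ has a path from $y$ to $g$ whose edges all have length at most $|\operatorname{top}(\sigma)|$.

We proceed as in the reverse-delete algorithm for spanning trees [13]. We examine the edges of $G$ by non-increasing length. An edge is deleted if, without it, the current graph still has some path from $y$ to $g$ for every protected pair $(y,g)$. Let $G'$ be the final graph. The *load* $\lambda(\tau)$ of a node $\tau\in\mathcal Q$ is the number of edges of $G'$ that have their head in $\tau$ and length at least $4|\tau|$.

**Lemma 3.4.** *For every $\tau\in\mathcal Q$,*
$$\lambda(\tau)\le13\Big(w(\tau)+\sum_{\sigma:\,\tau\in K_\sigma}w(\sigma)\Big).$$

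*Proof.* Let $e=uv$ be counted by $\lambda(\tau)$, and let $G_e$ be the current graph when $e$ is examined. It contains $G'$ and all edges of $G$ that are shorter than $e$. Since $e$ is kept, some protected pair $(y,g)$ has no path in $G_e-e$. Let $\sigma$ be a node that makes this pair protected. The path in the definition cannot consist only of edges shorter than $e$, so $|\operatorname{top}(\sigma)|\ge\|uv\|>|\tau|$.

Fix a simple path $\pi_e$ from $y$ to $g$ in $G'$. It must use $e$. Follow $\pi_e$ from $v$ for as long as it stays in $\tau$, and let $x_e$ be the last site that we visit.

We claim that $x_e$ lies in a gate of $\tau$, or that $x_e$ lies in a gate of $\sigma$ and $\tau\in K_\sigma$. If $x_e\ne g$, this follows from Lemma 3.1. So let $x_e=g$. If $r_g\ge|\tau|$, then $g$ is in the central gate of $\tau$. If $\sigma\subsetneq\tau$, then $\tau\in K_\sigma$, because $|\operatorname{top}(\sigma)|>|\tau|$.

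In the remaining case, $r_g<|\tau|$, and $\sigma$ contains $\tau$ or is disjoint from it. Then $g$ cannot be in the central gate of $\sigma$, so $\gamma_g$ is within distance $2|\gamma_g|$ of $\partial\sigma$. We have $\gamma_g\subsetneq\tau$, and $\partial\sigma$ avoids the interior of $\tau$. Hence, $\gamma_g$ is also within distance $2|\gamma_g|$ of $\partial\tau$, and $g$ is in a boundary gate of $\tau$. This proves the claim.

If the lemma fails, then $\lambda(\tau)$ counts two distinct edges $e=uv$ and $e'=u'v'$ such that $x_e$ and $x_{e'}$ lie in a common gate, and $u-v$ and $u'-v'$ lie in a common cone. Say $\|u'v'\|\le\|uv\|$. By Lemma 2.1,
$$\|uu'\|\le\|vv'\|+\|uv\|-\|u'v'\|/2<\|uv\|\le r_u.$$
Thus, $u=u'$, or $uu'$ is an edge that is shorter than $e$. Likewise, $x_{e'}=x_e$, or $x_{e'}x_e$ is an edge of length at most $|\tau|$.

Now follow $\pi_e$ from $y$ to $u$, step to $u'$, follow $\pi_{e'}$ to $x_{e'}$, step to $x_e$, and follow $\pi_e$ to $g$. The part of $\pi_{e'}$ that we use consists of $e'$ and edges inside $\tau$, so it avoids $e$. The whole walk lies in $G_e-e$, a contradiction. ∎

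**Corollary 3.5.** *Every site has in-degree at most $13$ in $G'$, and $\sum_{\tau\in\mathcal Q}\lambda(\tau)^2=O(n\log^4n)$.*

*Proof.* A leaf has width $1$ and lies on no canonical path. Its load is the in-degree of its site. This gives the first claim. By Lemma 3.3(2), the bound in Lemma 3.4 has $O(\log n)$ terms. Hence, by Cauchy–Schwarz and Lemma 3.3(3),
$$\sum_\tau\lambda(\tau)^2=O(\log n)\Big(\sum_\tau w(\tau)^2+\sum_\sigma|K_\sigma|\,w(\sigma)^2\Big)=O(n\log^4n).\qquad∎$$

### 3.4 Access sets

We now recover the paths that are missing from $G'$. Fix a *representative* in each non-empty gate. For a non-root node $\sigma$, let $C(\sigma)$ contain the representatives of all gates of $\operatorname{top}(\sigma)$ and of all gates of the children of the nodes on $K_\sigma$. By Lemma 3.3(2),
$$\sum_\sigma|C(\sigma)|=O(\log n)\sum_\tau w(\tau)=O(n\log^3n).$$

Let $t\in S$. Define nodes $\sigma_0,\dots,\sigma_k$ such that $\sigma_k$ is the leaf of $t$, $\sigma_{i-1}=\operatorname{top}(\sigma_i)$, and $\sigma_0$ is the root. The *access set* of $t$ is
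$$A(t)=\bigcup_{i=1}^k\{y\in C(\sigma_i)\mid y\rightsquigarrow u\rightsquigarrow t\text{ for some hub $u$ of }\sigma_i\}.$$
By definition, all sites in $A(t)$ reach $t$ in $G$.

**Lemma 3.6.** *If $s\ne t$ and $s\rightsquigarrow t$, then $G'$ has a path from $s$ to a site in $A(t)$.*

*Proof.* Let $\pi$ be a path from $s$ to $t$ in $G$. Let $i_0$ be the first index such that $\sigma_{i_0}$ does not contain all sites of $\pi$. Then $1\le i_0\le k$. For $i\ge i_0$, let $e_i$ be the last edge of $\pi$ that enters $\sigma_i$, and let $u_i$ be its tail. The edge $e_i$ comes no later than $e_{i+1}$.

Let $j\ge i_0$ be the first index such that $u_j$ is a hub of $\sigma_j$. It exists, because $r_{u_k}\ge\delta=|\sigma_k|$. We will find a site $g$ on $\pi$, no later than $u_j$, such that $s$ reaches $g$ in $G'$ and $g$ lies in a gate of a non-root node that contributes to $C(\sigma_j)$.

*Case 1: $j>i_0$.* For $i_0\le i<j$, Lemma 3.1 shows that $u_i$ lies in a gate of $\sigma_i$ and that $e_i$ is shorter than $|\sigma_i|$. The pair $(s,u_{i_0})$ is protected, since $\pi$ lies in $\operatorname{top}(\sigma_{i_0})$. For $i_0<i<j$, the part of $\pi$ from $u_{i-1}$ to $u_i$ uses only $e_{i-1}$ and edges inside $\sigma_{i-1}$. Thus, $(u_{i-1},u_i)$ is protected as well. We take $g=u_{j-1}$, which lies in a gate of $\operatorname{top}(\sigma_j)$.

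*Case 2: $j=i_0$.* Then $s\in\operatorname{top}(\sigma_j)$. Descend from this node toward the leaf of $s$, and let $\tau$ be the first node that is not on $K_{\sigma_j}$. Either $\tau=\sigma_j$, or the two cells are disjoint. In both cases, $\pi$ starts in $\tau$, and one endpoint of $e_j$ lies outside $\tau$. Let $g$ be the tail of the first edge of $\pi$ that leaves $\tau$. It comes no later than $u_j$. By Lemma 3.1, it lies in a gate of $\tau$, and $(s,g)$ is protected.

In both cases, let $y\in C(\sigma_j)$ be the representative of this gate. The pair $(g,y)$ is protected, so $s$ reaches $y$ in $G'$. Moreover, $y\rightsquigarrow g\rightsquigarrow u_j\rightsquigarrow t$, so $y\in A(t)$. ∎

The access sets may be large, but they have a compact representation. It rests on the observation, also used in [1, 17], that reachability through a chain is described by a threshold.

**Lemma 3.7.** *There is a family of subsets of $S$, called blocks, of total size $O(n\log^4n)$, such that each access set is the union of $O(\log^3n)$ blocks.*

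*Proof.* Fix a non-root node $\sigma$ and one of the $26$ chains of its hubs. For $u$ in this chain, the sets $\{y\in C(\sigma)\mid y\rightsquigarrow u\}$ are nested. Order $C(\sigma)$ so that all of them are prefixes, and make each dyadic interval of this order a block. Over all nodes and chains, the total size is $O(\log n)\sum_\sigma|C(\sigma)|$. By Lemma 3.3(1), an access set is the union of $O(\log^2n)$ prefixes. Each prefix is the union of $O(\log n)$ blocks. ∎

## 4 The proxy graph

Our next goal is a drawing of $G'$ with few crossings, such that at each crossing one may change from one of the curves to the other. We identify the disk $D(x,\rho)$ with the point $(x,\rho)\in\mathbb R^2\times[0,\infty)$, and a site $p$ with $(p,0)$.

### 4.1 Wires

A *wire* is a directed polygonal curve in this space. It consists of a segment called the *shaft* and at most one further segment called the *cap*. Each wire has an *anchor* in $S$ and a *height* $h>0$. The *leader* of a non-empty cell is its site of largest radius, with ties broken by a fixed order. There are two kinds of wires.

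- **The pole of a site $p$.** Let $\kappa$ be the largest cell with leader $p$ and $2|\kappa|\le r_p$. The anchor is $p$, the height is $h=|\kappa|$, and the shaft goes from $(p,0)$ to $(p,h)$. Let $\kappa'\supset\kappa$ be the cell of diameter $2h$. If $2|\kappa'|\le r_p$, a cap continues from $(p,h)$ to $(q,2h)$, where $q$ is the leader of $\kappa'$.
- **The wire of an edge $uv$ of $G'$.** The anchor is $v$, and the height is $h=\|uv\|$. Let $\sigma\ni u$ be the cell with $h/4<|\sigma|\le h/2$, and let $q$ be its leader. The cap goes from $(q,|\sigma|)$ to $(u,h)$, and the shaft continues to $(v,0)$.

For a wire with anchor $p$, the shaft has the form $\{(p+\rho\eta,\rho)\mid0\le\rho\le h\}$ with $\|\eta\|\le1$. All points $(x,\rho)$ of the cap satisfy $\|xp\|\le2h$ and $h/4\le\rho\le2h$. By Corollary 3.5, each site anchors at most $14$ wires.

We regard the union $U$ of all wires as a straight-line graph in $\mathbb R^3$. Its vertices are the endpoints of the segments and the isolated intersection points of two segments. We pick a vector $\xi$ uniformly from the unit disk and project $U$ by
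$$\varphi(x,\rho)=x+\rho\xi.$$

As for knot diagrams, the following holds with probability one. Only finitely many points have more than one preimage in $U$, each of them has exactly two, and neither of these is a vertex. Indeed, a violation needs a projection line that joins a vertex to another point of $U$, lies in a common plane of two edges, or meets three pairwise skew edges. The directions of such lines have measure zero.

We subdivide $U$ at the preimages of all crossings. Each resulting edge gets an arc for each direction in which some wire traverses it. At each crossing, we add a *vertical arc* from the preimage with the larger radius to the one with the smaller radius. The vertical arcs form a matching, and contracting them gives a plane graph.

An endpoint of a vertical arc has degree at most five. We replace every other vertex of degree more than three by a directed cycle, with one vertex for each incident arc, in the planar order. This preserves reachability, and a site is represented by any vertex of its cycle. The result is the *proxy graph* $H$.

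**Lemma 4.1.** *Let $s,t\in S$. If $s$ reaches $t$ in $G'$, then it does so in $H$. If $s$ reaches $t$ in $H$, then it does so in $G$.*

*Proof.* Let $\sigma$ be a cell with leader $q$, and let $u\in\sigma$ be a site with $2|\sigma|\le r_u$. We claim that the poles contain a directed curve from $(u,0)$ to $(q,|\sigma|)$. For small cells, $q=u$ and the claim is clear. For the inductive step, let $p$ be the leader of the quadrant $\kappa$ of $\sigma$ that contains $u$. Then $r_p\ge r_u\ge2|\sigma|$. If $p=q$, we continue from $(p,|\kappa|)$ along the shaft of $p$. Otherwise, the pole of $p$ has height $|\kappa|$, and we take its cap. It follows that for each edge $uv$ of $G'$, the site $u$ reaches the start of the wire of $uv$, and hence $v$.

For the second statement, call a disk *covered* if it lies in $D_u$ for some $u$ with $s\rightsquigarrow u$. The disk $(s,0)$ is covered. If a covered disk contains a site $p$, then $s\rightsquigarrow p$. Thus, it suffices to show that each arc of $H$ leads from a covered disk to a covered disk.

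Every disk $(x,\rho)$ on the pole of $p$ contains $p$ and lies in $D_p$. Indeed, the conditions $\|xp\|\le\rho$ and $\|xp\|+\rho\le r_p$ are convex, and they hold at the endpoints of the segments. In the same way, every disk on the cap of the wire of $uv$ contains $u$ and lies in $D_u$. Hence, if one disk on such a pole or cap is covered, all of them are.

Along the shaft of an edge wire, each disk contains all later ones. Finally, for a vertical arc from $(x,\rho)$ to $(x',\rho')$, we have $\|xx'\|=(\rho-\rho')\|\xi\|\le\rho-\rho'$. Again, the first disk contains the second. ∎

### 4.2 Counting the crossings

**Lemma 4.2.** *Consider two wires with heights $h\ge h'$ whose anchors $p,p'$ have distance $d>0$. If $d>8h$, their projections are disjoint. Otherwise, they meet with probability $O(\min\{1,h'/d\})$.*

*Proof.* The projections lie in $D(p,4h)$ and $B=D(p',4h')$, respectively. This gives the first claim. For the second, we may assume that $8h'\le d\le8h$. We bound the probability that the projection of the first wire meets $B$.

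The shaft projects to a segment that starts at $p$ and has direction $\eta+\xi$. This vector has length at most $2$, and its density is at most $1/\pi$. Seen from $p$, the disk $B$ subtends an angle of $O(h'/d)$. Thus, the shaft meets $B$ with probability $O(h'/d)$.

On the cap, choose $O(h/h')$ sample points such that each point of the cap is within distance $h'$ of a sample. If the projected cap meets $B$, then some sample projects into $D(p',6h')$. The projection of a sample is uniform in a disk of radius at least $h/4$. The total probability is therefore $O(h/h')\cdot O((h'/h)^2)=O(h'/d)$. ∎

**Lemma 4.3.** *The expected size of $H$ is $O(n\log^5n)$.*

*Proof.* Each wire, and each pair of wires whose projections meet, contributes $O(1)$ vertices to the subdivision of $U$. By planarity, the size of $H$ is linear in the number of these vertices. It remains to sum the probabilities from Lemma 4.2.

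There are $O(n)$ pairs with $d=0$. The pairs with $h'<d/n$ contribute $O(n^2)\cdot O(1/n)=O(n)$. Consider any other pair with $d\le8h$, and let $\mu=\min\{h',d\}$, so that $d/n\le\mu\le d$. Choose the cells $\sigma\ni p$ and $\tau\ni p'$ with
$$32|\sigma|\le d<64|\sigma|\qquad\text{and}\qquad32|\tau|\le\mu<64|\tau|.$$
Both cells are active, so they belong to $\mathcal Q$. Their distance is less than $64|\sigma|$, and $|\tau|=2^{-j}|\sigma|$ for some $0\le j\le\log n+1$. The probability for the pair is $O(\mu/d)=O(2^{-j})$.

We have $h\ge4|\sigma|$ and $h'\ge4|\tau|$. Among the sites of $\sigma$, only the leader can have a pole of height at least $4|\sigma|$. Thus, at most $\bar\lambda(\sigma)=\lambda(\sigma)+1$ wires have their anchor in $\sigma$ and height at least $4|\sigma|$. The same holds for $\tau$. Up to a constant factor, the pairs assigned to $(\sigma,\tau)$ contribute at most
$$2^{-j}\,\bar\lambda(\sigma)\,\bar\lambda(\tau)\le4^{-j}\,\bar\lambda(\sigma)^2+\bar\lambda(\tau)^2.$$

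For fixed $j$, each $\sigma$ occurs with $O(4^j)$ cells $\tau$, and each $\tau$ occurs with $O(1)$ cells $\sigma$. By Corollary 3.5 and Lemma 2.2, each $j$ contributes $O(n\log^4n)$. There are $O(\log n)$ values of $j$. ∎

We fix a vector $\xi$ for which $H$ has size $O(n\log^5n)$.

## 5 Timetable data structure

This section uses no geometry beyond planarity. A *timetable* is a strongly connected plane directed multigraph of bounded degree without loops, together with an integer *period* $\Pi>0$. Each arc $e$ has integer times $\operatorname{dep}(e)<\operatorname{arr}(e)$, and this connection repeats with period $\Pi$. Let $N\ge4$ be the number of nodes. We assume that all times are polynomially bounded in $N$.

### 5.1 Best journeys

A *source* is an arc $e_0$ together with a time $\theta_0\equiv\operatorname{arr}(e_0)\pmod\Pi$. A *journey* from this source is a walk $e_0,\dots,e_k$ with the arrival times
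$$\theta_i=\operatorname{arr}(e_i)+\Pi\left\lceil\frac{\theta_{i-1}-\operatorname{dep}(e_i)}{\Pi}\right\rceil\qquad(1\le i\le k).$$
These times increase strictly, and each pair $(e_i,\theta_i)$ is again a source. The nodes of a journey are the heads of its arcs.

To break ties, we prefer journeys that were also early at their previous stops, similar to the foremost journeys of [4]. Number the arcs. The *signature* of a journey is $(\theta_k,e_k,\theta_{k-1},e_{k-1},\dots,\theta_0,e_0)$. A journey is *better* than another one if its signature is lexicographically smaller, where a proper prefix counts as smaller. Since $\theta_i$ is non-decreasing in $\theta_{i-1}$, we have:

> (∗) If two journeys end at the same node, then appending the same arc to both does not change which one is better.

Let $J(a,x)$ be the best journey from the source $a$ to the node $x$. It arrives at the earliest possible time. By (∗), every initial part of a best journey is a best journey. Thus, the journeys $J(a,\cdot)$ form a spanning tree $T_a$ that is rooted at the head of $a$. It can be computed with Dijkstra's algorithm.

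The arcs of $T_a$ with their arrival times, together with $a$ itself, are the *sources on $T_a$*. Shifting the time of $a$ by a multiple of $\Pi$ shifts all times equally and leaves the tree unchanged. We order the children of each node clockwise, starting from the arc on which we arrive. This defines the *preorder* of $T_a$.

For a set $X$ of sources, the *owner* of a node $x$ is the source $b\in X$ for which $J(b,x)$ is best. Let $V_X(b)$ be the set of nodes that $b$ owns. By (∗), if $x\in V_X(b)$, then all nodes of $J(b,x)$ lie in $V_X(b)$.

**Lemma 5.1.** *Let $X$ be a set of sources on $T_a$. Suppose that $J(a,x)$ contains a source from $X$, and let $b$ be the last one. Then $b$ owns $x$, and the part of $J(a,x)$ that starts with $b$ is $J(b,x)$.*

*Proof.* Call this part $J$. Suppose that a journey $J'$ from some $c\in X$ to $x$ is better. If the two signatures differ at a position that both have, then following $T_a$ to $c$ and continuing with $J'$ is better than $J(a,x)$. Otherwise, $J'$ is a proper final part of $J$, so $c$ comes after $b$. Both cases are impossible. ∎

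Taking $X=\{b\}$, we see that every final part of a best journey is a best journey.

### 5.2 Itineraries

A planar graph with $k$ nodes has a set of $O(\sqrt k)$ nodes whose removal leaves two non-adjacent sets of at most $k/2$ nodes each [14]. For bounded degree, we can therefore split the nodes into two halves that are joined by $O(\sqrt k)$ arcs. We bisect the timetable recursively in this way, down to single nodes.

Fix an integer $1\le m\le\log N$. From the resulting binary tree, we keep the root, the leaves, and every $\lceil\lceil\log N\rceil/m\rceil$-th level. This gives a tree $\mathcal T$ of *pieces*. It has depth at most $m$, and each piece has $O(N^{1/m})$ children.

For adjacent pieces $P$ and $P'$, let $W(P,P')$ be the set of nodes whose leaves lie in the same component as $P'$ when the edge $PP'$ is removed from $\mathcal T$. These sets are the *sides* of $P$. If $P$ is a leaf, then $P$ itself is also a side. In all cases, the sides partition the nodes. Let $Z(P)$ be the set of arcs whose endpoints lie in different sides of $P$.

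**Lemma 5.2.** $\sum_P|Z(P)|^2=O(N^{1+1/m}\log^3N)$.

*Proof.* For a set $B$ in the binary tree, let $\partial B$ be the set of arcs with exactly one endpoint in $B$. For a proper ancestor $A$, let $c_A(B)$ count the arcs of $\partial B$ that are cut when $A$ is bisected. Then $|\partial B|^2\le O(\log N)\sum_Ac_A(B)^2$.

For fixed $A$, the numbers $c_A(B)$ on one level sum to $O(\sqrt{|A|})$, so their squares sum to $O(|A|)$. Summing over all $A$ and all levels gives $\sum_B|\partial B|^2=O(N\log^3N)$.

For an inner piece $P$, the set $Z(P)$ is the union of the sets $\partial B$ over its $O(N^{1/m})$ children, and we apply Cauchy–Schwarz once more. A leaf has $|Z(P)|=O(1)$. ∎

For each piece $P$ and each $z\in Z(P)$, we store a *table* for the source $a=(z,\operatorname{arr}(z))$. It lists the sources on $T_a$ whose arcs lie in $Z(P)$. Each entry holds its time, its depth in $T_a$, and pointers to its $2^i$-th ancestors among the entries, for all $i$. The table also serves all time shifts of $a$. By Lemma 5.2, the tables need $O(N^{1+1/m}\log^4N)$ space.

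An *itinerary* of a best journey is a list of at most $2m+2$ of its arcs, in order, with their times and positions. It includes the first and the last arc. Any two consecutive entries lie in a common set $Z(P)$, and $P$ is recorded.

Every best journey $J(a,x)$ has an itinerary. To see this, let $P_0,\dots,P_k$ be the path in $\mathcal T$ from the leaf of the head of $a$ to the leaf of $x$. Let $z_0\in Z(P_0)$ be the arc of $a$. Given $z_i\in Z(P_i)$, at least one endpoint of $z_i$ lies outside $W(P_i,P_{i+1})$, whereas $x$ lies inside. Thus, $z_i$ or a later arc enters this side. Let $z_{i+1}$ be the last such arc. It lies in $Z(P_i)\cap Z(P_{i+1})$. Finally, the last arc of the journey lies in $Z(P_k)$.

**Lemma 5.3.** *Given itineraries of the two journeys involved, we can decide the following in $O(m\log^2N)$ time:*

1. *whether $J(a,x)$ is better than $J(b,x)$;*
2. *given $J(a,x)$ and $J(a,y)$, whether $x$ precedes $y$ in the preorder of $T_a$.*

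*Proof.* We first show how to find the arc at a given position of a journey, and its time, in $O(m\log N)$ steps. Suppose that the position lies between consecutive entries $z,z'\in Z(P)$. The part from $z$ to $z'$ is a best journey, so its arcs in $Z(P)$ are the ancestors of $z'$ in the table for $P$ and $z$. In $O(\log N)$ time, we find either the desired arc or the two consecutive such arcs $e,e'$ that enclose it.

In the second case, the nodes between $e$ and $e'$ lie in one side of $P$. There are at least two of them, so this side has the form $W(P,P')$. The arc $e$ enters it and $e'$ leaves it. Hence, $e,e'\in Z(P')$, and we repeat with $e$, $e'$, and $P'$. The remaining nodes avoid $W(P',P)$, so we do not return to $P$. Thus, we move along a simple path in $\mathcal T$, and there are $O(m)$ rounds.

For the first task, suppose that the $i$-th last arcs of the two journeys agree, including their times. By Lemma 5.1, all later arcs then agree as well. Thus, a binary search finds the first difference of the signatures, or shows that one is a prefix of the other.

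For the second task, a binary search finds the longest common initial part of the two paths in $T_a$. Either one path ends there, or the cyclic order at its last node gives the answer. ∎

### 5.3 Point location

**Lemma 5.4.** *Let $X$ be a non-empty set of $O(N)$ sources. There is a structure of size $O(m|X|)$ that, given a node $x$, finds its owner $a\in X$ and an itinerary of $J(a,x)$. It requests itineraries of $J(b,x)$ for $O(\log N)$ sources $b\in X$, and it needs $O(m\log^4N)$ additional time.*

*Proof.* Discard all sources that own no node. Each remaining source owns its head. If only one source remains, a single request suffices.

Otherwise, call two sources *adjacent* if an arc joins the sets that they own. These sets are connected and partition the nodes, so the adjacency graph is planar and connected. A $6$-coloring gives an independent set $I\ne X$ with $|I|\ge|X|/6$. We build the structure recursively for $Y=X\setminus I$.

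Fix $a\in Y$. List the nodes of $V_Y(a)\setminus V_X(a)$ in the preorder of $T_a$, and label each with its owner in $X$. All labels lie in $I$. Let $x$ be a listed node with label $b$. All nodes of $J(a,x)$ lie in $V_Y(a)$, so their owners in $X$ belong to $\{a\}\cup I$. The nodes in $V_X(a)$ form a non-empty initial part. Since $I$ is independent, all later nodes have the same owner, namely $b$. In particular, $b$ is adjacent to $a$.

We claim that the labels contain no subsequence $b,b',b,b'$ with $b\ne b'$. Suppose that $x_1,\dots,x_4$ give such a subsequence. Let $y_i$ be the first node of $J(a,x_i)$ outside $V_X(a)$. It has the same owner as $x_i$, so $y_i\ne y_{i+1}$. No $y_i$ is a proper ancestor of another. Thus, $y_1,\dots,y_4$ are distinct and appear in this order in the preorder.

Contract the subtree of $T_a$ on $V_X(a)$ to a point. The tree arcs into $y_1,\dots,y_4$ leave this point in this cyclic order. Contract spanning trees of $V_X(b)$ and $V_X(b')$ as well. The first and the third arc now form a closed curve that separates the second arc from the fourth. But these two arcs end at a common point that is not on the curve. This is a contradiction.

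A sequence over $d\ge1$ symbols without such an alternation has at most $2d-1$ maximal runs of equal symbols [15]. For each run, we store its label and an itinerary of $J(a,y)$, where $y$ is its first node. By planarity, the number of runs over all $a\in Y$ is $O(|X|)$. Since the source sets shrink geometrically, the total space is $O(m|X|)$.

To answer a query, we first find the owner $a$ of $x$ in $Y$. By binary search with Lemma 5.3(2), we find the last run of $a$ that starts no later than $x$. If there is none, we return $a$. Otherwise, let $b$ be its label. We request $J(b,x)$ and return the better of $J(a,x)$ and $J(b,x)$. This is correct: if $a$ does not own $x$ in $X$, then $x$ belongs to the run that we found. Each of the $O(\log N)$ levels needs one request and $O(\log N)$ comparisons. ∎

### 5.4 Earliest arrival queries

For each piece $P$, each $z\in Z(P)$, and each neighbor $P'$ of $P$, let $X(P,z,P')$ be the set of sources in the table for $P$ and $z$ whose arcs enter $W(P,P')$. We store the structure of Lemma 5.4 for this set. An arc of $Z(P)$ enters exactly one side, so these structures need $O(m\sum_P|Z(P)|^2)$ space.

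We define a procedure $\mathrm{Route}(P,a,x)$ that returns an itinerary of $J(a,x)$ for any source $a$ whose arc $z$ lies in $Z(P)$. By shifting all times, we may assume that $a=(z,\operatorname{arr}(z))$.

If $P$ is the leaf of $x$, then the last arc of $J(a,x)$ is the table entry with head $x$, and we are done. Otherwise, let $P'$ be the neighbor of $P$ with $x\in W(P,P')$. We find the owner $b$ of $x$ in $X(P,z,P')$, serving each request by a call to $\mathrm{Route}(P',\cdot,x)$. As we saw in Section 5.2, some arc of $J(a,x)$ enters $W(P,P')$. By Lemma 5.1, $J(b,x)$ is therefore a final part of $J(a,x)$. We prepend $a$ to its itinerary and adjust the positions by the depth of $b$ in the table.

**Theorem 5.5.** *Let $1\le m\le\log N$. A timetable with $N$ nodes can be stored in $O(N^{1+1/m}\log^4N)$ space, and any non-empty set $X$ of $O(N)$ sources in $O(m|X|)$ additional space, so that the earliest arrival time from $X$ at a query node can be found in $(\log N)^{O(m)}$ time. The construction takes polynomial time.*

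*Proof.* The space bound follows from Lemmas 5.2 and 5.4. Each level of recursion in $\mathrm{Route}$ moves one step closer to the leaf of $x$, so the recursion depth is at most $2m$. A call makes $O(\log N)$ recursive calls and spends $O(m\log^4N)$ further time. Thus, $\mathrm{Route}$ takes $(\log N)^{O(m)}$ time.

For the set $X$, we use Lemma 5.4 once more. A request for a source $b$ is served by $\mathrm{Route}$, starting at the leaf of the head of $b$. All parts of the structure can be computed in polynomial time from the trees $T_a$. ∎

## 6 The reachability oracle

It remains to turn the proxy graph into a timetable. Our queries have one start and a set of targets, so we reverse all arcs of $H$. Call the result $\Gamma$, and let $\nu$ be its number of vertices. Contracting the vertical arcs gives a plane graph, in which we write $[v]$ for the node of a vertex $v$. If $[v]=[v']$, then one of $v,v'$ reaches the other in $\Gamma$.

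Number the strongly connected components of $\Gamma$ in topological order, starting from $1$. Choose a vertex $c_i$ in component $i$. Each vertex $v$ of this component gets two *time stamps*,
$$\theta^-(v)=2\nu i-\operatorname{dist}(v,c_i)\qquad\text{and}\qquad\theta^+(v)=2\nu i+\operatorname{dist}(c_i,v),$$
where $\operatorname{dist}$ counts arcs. All stamps lie strictly between $0$ and $\Pi=2\nu(\nu+1)$. The stamps of an earlier component are smaller than those of a later one.

The timetable has period $\Pi$ and three kinds of connections.

- For each non-vertical arc $vv'$, each stamp $\alpha$ of $v$, and each stamp $\beta>\alpha$ of $v'$, there is a connection from $[v]$ to $[v']$ with departure $\alpha$ and arrival $\beta$.
- For each vertex $v$, we add a new node and a connection from it to $[v]$, with departure $0$ and arrival $\theta^-(v)$. This connection at time $\theta^-(v)$ is the source $a_v$.
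- We add *slow* connections, with departure $0$ and arrival $\Pi$. There is one opposite to each connection above. Further slow connections join the components of the plane graph in a row, in both directions, using one outer node of each component.

This graph is plane and strongly connected. It has bounded degree and $\Theta(\nu)$ nodes.

**Lemma 6.1.** *A vertex $v$ reaches $v'$ in $\Gamma$ if and only if some journey from $a_v$ arrives at $[v']$ no later than $\theta^+(v')$.*

*Proof.* Suppose that $v$ reaches $v'$. Choose a walk that, in each component $i$ it visits, takes a shortest path to $c_i$ and then a shortest path to its last vertex in the component. Give the vertices of the first part their stamps $\theta^-$, and those of the second part their stamps $\theta^+$. The stamps increase strictly from $\theta^-(v)$ to $\theta^+(v')$. Each non-vertical arc yields a connection, and a vertical arc corresponds to waiting at a node. This gives the journey.

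Conversely, a journey from $a_v$ that arrives before time $\Pi$ uses no slow connection, and it takes each connection at its listed times. Thus, whenever it visits a node, it arrives at a stamp of some vertex $u$ and departs at a stamp of some vertex $u'$ that is at least as large, where $[u]=[u']$. At the last node, take $u'=v'$ and the stamp $\theta^+(v')$.

If $u$ did not reach $u'$, then $u'$ would reach $u$ and lie in a strictly earlier component. This contradicts the order of the stamps. Hence, $u$ reaches $u'$ at each visit. After $a_v$, all connections of the journey come from arcs of $\Gamma$, so $v$ reaches $v'$. ∎

The oracle stores this timetable as in Theorem 5.5. For each block $B$ from Lemma 3.7, it stores the source set $\{a_y\mid y\in B\}$. Each site $t$ has a list of the blocks whose union is $A(t)$.

To answer a query $(s,t)$ with $s\ne t$, we go through the blocks of $t$. For each, we compute the earliest arrival time at $[s]$. We answer *yes* if one of these times is at most $\theta^+(s)$.

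**Theorem 6.2.** *Let $G$ be the transmission graph of $n$ sites in the plane with arbitrary radii, and let $1\le m\le\log n$ be an integer. There is a reachability oracle for $G$ with $O(n^{1+1/m}\log^{14}n)$ space and $(\log n)^{O(m)}$ worst-case query time. It can be constructed in expected polynomial time. In particular, we can achieve*

1. *$O(n^{1+\varepsilon})$ space and $(\log n)^{O(1/\varepsilon)}$ query time, for any fixed $0<\varepsilon\le1$; or*
2. *$n\cdot2^{O(\sqrt{\log n\log\log n})}$ space and $2^{O(\sqrt{\log n\log\log n})}$ query time.*

*Proof.* By Lemma 6.1, we answer *yes* exactly if $s$ reaches a site of $A(t)$ in $H$. If $s\rightsquigarrow t$, this holds by Lemmas 3.6 and 4.1. Conversely, if $s$ reaches $y\in A(t)$ in $H$, then $s\rightsquigarrow y$ by Lemma 4.1, and $y\rightsquigarrow t$ by the definition of $A(t)$.

By Lemma 4.3, the timetable has $N=O(n\log^5n)$ nodes. By Theorem 5.5, it needs $O(n^{1+1/m}\log^{14}n)$ space. The source sets need $O(mn\log^4n)$ space, and the lists need $O(n\log^3n)$. A query consists of $O(\log^3n)$ timetable queries.

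The protected pairs, the graph $G'$, and the blocks can be computed with polynomially many graph searches. All other steps also take expected polynomial time. The two special cases follow by setting $m=\lceil2/\varepsilon\rceil$ and $m=\lceil\sqrt{\log n/\log\log n}\,\rceil$. ∎

In a *continuous* query, the target is an arbitrary point $x\in\mathbb R^2$, and we ask whether $s$ reaches a site whose disk contains $x$. De Berg [3] extends any reachability oracle to such queries, with $O(n\log n)$ additional space and an additive overhead of $O(\log^2n)$ in the query time. This gives:

**Corollary 6.3.** *The space and query bounds of Theorem 6.2 also hold for continuous reachability queries.*

## 7 Conclusion

Transmission graphs with arbitrary radii have reachability oracles that match those for planar graphs up to subpolynomial factors, in both space and query time. The main step was a proxy graph of near-linear size in which every crossing can be used in one direction.

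Several questions remain. We do not know whether constant query time, as in [18], is possible with $O(n^{1+\varepsilon})$ space, or polylogarithmic query time with $O(n\operatorname{polylog}n)$ space. We have also made no attempt to optimize the preprocessing, which is slower than the $O(n^{3/2})$ construction of de Berg [3]. An almost linear construction would require, in particular, a faster way to find the subgraph of Section 3.
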